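# Fine structure of fermion quasinormal modes on the modified RN background: no Zeeman splitting and a quadratic law

Claude

*Autonomous unpublished manuscript*

**Abstract.** An angular twist of spacetime adds an $r$–$\varphi$ component, proportional to the noncommutativity parameter $a$, to the Reissner–Nordström (RN) metric seen by a charged fermion. Numerical studies have reported that this splits the Dirac quasinormal frequencies linearly in $a$, as in the Zeeman effect. We determine the dependence on $a$ analytically, for arbitrary fermion mass, charge and overtone, and find that there is no such splitting. In the noncommutative gauge theory the spectrum equals that of RN to all orders in $a$. If the modified metric is instead taken as exact, different angular momenta $j$ are coupled. We prove that each nondegenerate frequency is then a convergent series in $a^2$, with leading shift proportional to $j(j+1)+\nu^2$, where $\nu$ is the magnetic quantum number. We express the coefficient by contour integrals and evaluate it in closed form at large charge coupling. It is nonzero there, so the multiplet splits into $j+\frac12$ doublets.

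## I. Introduction

A perturbed black hole relaxes through damped oscillations called quasinormal modes (QNMs) [1]. On a spherical background their frequencies do not depend on the magnetic quantum number $\nu$. Any lifting of this degeneracy signals a preferred axis, and the pattern of the splitting shows which symmetries survive. This makes the fine structure of QNMs a natural place to look for a deformation of spacetime.

Dirac QNMs of the Schwarzschild black hole were computed by Cho [2], and by Jing [3] with Leaver's continued fractions [4]. Richartz and Giugno [5] treated massless fermions of charge $q$ on an RN black hole of charge $Q$, including the limit of large $qQ$.

A noncommutative (NC) version of the problem, based on an angular twist, was introduced for scalars in [6]. To first order in $a$, both scalars and fermions behave as ordinary fields on a modified RN metric [7]. Herceg, Konjik, Naveena Kumara and Samsarov [8] computed the fundamental massless Dirac mode from a six-term recurrence. They reported a splitting that is linear in $a$ and distinguishes $\nu$ from $-\nu$. The same conclusion appears in [9]. These works leave massive fermions and greybody factors open.

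The geometry itself was examined in [10]. That paper found that the metric is static and solves the Einstein–Maxwell equations to first order, and it explained the properties of the metric by a change of coordinates. We claim no novelty for the diagonal form (4) below.

Our perturbation theory uses two known ideas. One is integration on a contour around the horizon [11,12]. The other is projection of a nonseparable equation on one harmonic [13]. We supplement them with an estimate uniform in $j$, which proves convergence for the problem at hand.

In this work we show that the Zeeman-like splitting is absent and find the fine structure that takes its place.

1. For the Dirac equation of [8], which we show to be exact in the NC gauge theory, all QNM frequencies, quasibound frequencies and greybody factors are independent of $a$, for every fermion mass $m$.

2. For the exact Dirac equation of the modified metric, the spectrum depends only on $a^2$ and $|\nu|$. Every nondegenerate frequency $\omega_0$ of a subextremal RN black hole continues to a convergent series
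$$
\omega=\omega_0+\frac{(aqQ)^2}{8}\Big(1+\frac{\nu^2}{j(j+1)}\Big)K+O(a^4), \tag{1}
$$
where $K$, given in (19), does not depend on $\nu$.

3. For each $j$ and each overtone $n$, as $qQ\to\infty$,
$$
(qQ)^2K\to-\frac i2\,\kappa^3\Big(n+\frac12\Big)\Big[\Big(j+\frac12\Big)^2+m^2r_+^2\Big], \tag{2}
$$
where $\kappa$ is the surface gravity and $r_+$ the horizon radius.

Section II sets up the two Dirac equations. Section III formulates the boundary conditions and proves the uniform estimate. Section IV derives the three results, and Section V discusses their scope. Equation numbers quoted from [8] refer to its arXiv version.

## II. Dirac equation on the modified Reissner–Nordström background

We set $G=1$ and write
$$
Z=qQ,\qquad b=\frac{aZ}{2},\qquad r_0=\sqrt{M^2-Q^2},\qquad r_\pm=M\pm r_0,\qquad \kappa=\frac{r_0}{r_+^2},
$$
$$
\Delta=r^2f=(r-r_+)(r-r_-),\qquad W=\frac{\sqrt f}{r}.
$$
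The gauge potential, with the charge absorbed, is $A=-(Z/r)\,dt$. The twist is $\exp(-\frac i2\theta^{\rho\sigma}\partial_\rho\otimes\partial_\sigma)$, with $\theta^{t\varphi}=-\theta^{\varphi t}=a$ and all other components zero. The modified metric of [7,8] is
$$
ds^2=f\,dt^2-\frac{dr^2}{f}-2b\sin^2\theta\,dr\,d\varphi-r^2(d\theta^2+\sin^2\theta\,d\varphi^2). \tag{3}
$$
In terms of $\phi=\varphi-b/r$ it becomes
$$
ds^2=f\,dt^2-\frac{h^2}{f}dr^2-r^2(d\theta^2+\sin^2\theta\,d\phi^2),\qquad h=\sqrt{1-\epsilon W^2\sin^2\theta}, \tag{4}
$$
with $\epsilon=b^2$. The tetrad used in [8] is
$$
e^0=\sqrt f\,dt,\qquad e^1=\frac{dr}{\sqrt f},\qquad e^2=r\,d\theta,\qquad e^3=r\sin\theta\Big(d\varphi+\frac{b\,dr}{r^2}\Big)=r\sin\theta\,d\phi .
$$
It is orthonormal for (4) with $\epsilon=0$, rather than $\epsilon=b^2$. There are therefore two problems, which agree to first order in $a$.

- The **gauge model** is the Dirac equation of this tetrad, Eq. (10) of [8]. It is obtained from the RN equation by the replacement
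$$
\partial_r\to\partial_r-\frac{b}{r^2}\,\partial_\varphi . \tag{5}
$$
- The **metric model** is the exact Dirac equation of (3). We assume $b^2\max_{r>r_+}W^2<1$, so that the exterior is Lorentzian.

The gauge model was derived in [7] to first order in $a$, but it is exact. The Seiberg–Witten map obeys the recursion [14] (see also Eq. (7) of [10])
$$
\hat A_\mu^{(l+1)}=-\frac{\theta^{\rho\sigma}}{4(l+1)}\{\hat A_\rho,\partial_\sigma\hat A_\mu+\hat F_{\sigma\mu}\}_\star^{(l)},\qquad
\hat\Psi^{(l+1)}=-\frac{\theta^{\rho\sigma}}{4(l+1)}\big(\hat A_\rho\star(\partial_\sigma+D_\sigma)\hat\Psi\big)^{(l)},
$$
where $l$ is the order in $a$. A $\star$-product with a factor independent of $t$ and $\varphi$ is an ordinary product, a familiar property of Killing twists [15]. Since $A_\varphi=\partial_\varphi A_\mu=F_{\varphi\mu}=0$, induction gives $\hat A=A$ and
$$
\hat\Psi^{(l+1)}=\frac{b}{(l+1)r}\,\partial_\varphi\hat\Psi^{(l)} .
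$$
Hence $\hat\Psi=e^{(b/r)\partial_\varphi}\Psi$, that is,
$$
\Psi(t,r,\theta,\varphi)=\hat\Psi(t,r,\theta,\varphi-b/r). \tag{6}
$$
All coefficients of the NC Dirac equation are independent of $t$ and $\varphi$, so $\hat\Psi$ solves the ordinary RN equation. By (6), $\Psi$ solves that equation with the replacement (5), and there are no further corrections.

We treat both models together by keeping $\epsilon$ free in (4). For a diagonal metric with scale factors $H_c$,
$$
\gamma^c\nabla_c=\sum_c\frac{\gamma^c}{H_c}\Big(\partial_c+\frac12\partial_c\ln\frac{\sqrt{-g}}{H_c}\Big).
$$
Put $\Psi=e^{i(\nu\phi-\omega t)}\,r^{-1}f^{-1/4}(\sin\theta)^{-1/2}\,\psi(r,\theta)$, $\beta=\gamma^0$ and $\alpha_c=\gamma^0\gamma^c$. The Dirac equation becomes
$$
\Big[-\frac{if}{h}\alpha_1\partial_r+W\Big(-i\alpha_2\Big(\partial_\theta+\frac{\partial_\theta h}{2h}\Big)+\frac{\nu\alpha_3}{\sin\theta}\Big)+m\sqrt f\,\beta+\frac Zr-\omega\Big]\psi=0. \tag{7}
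$$

## III. Radial coordinate and the boundary conditions

### A. The radial coordinate and the coupled system

Let $|Q|<M$. In place of the tortoise coordinate $r_*$ we use $z$, defined by
$$
r=M+r_0\cosh z,\qquad dz=W\,dr_*=\frac{dr}{\sqrt\Delta}.
$$
The horizon is at $z=0$, and a prime will denote $\partial_z$. Choose
$$
\alpha_1=\sigma_3\otimes1,\qquad \alpha_2=\sigma_2\otimes\sigma_2,\qquad \alpha_3=-\sigma_2\otimes\sigma_1,\qquad \beta=\sigma_1\otimes1 .
$$
Multiplying (7) by $ih\alpha_1/W$ gives
$$
\psi'=\tfrac12\{h,\mathcal A\}\psi,\qquad \mathcal A=iU\sigma_3+\sigma_1\mathcal L+mr\sigma_2,\qquad U=\frac{\omega r^2-Zr}{r_0\sinh z}. \tag{8}
$$
The braces denote the anticommutator. The Pauli matrices in (8) act on the first tensor factor, whose components we call $\psi_\pm$. The second factor carries
$$
\mathcal L=i\sigma_2\partial_\theta+\frac{\nu}{\sin\theta}\,\sigma_1 .
$$

This is the Dirac operator of the unit sphere. Its eigenvalues are $\lambda=\pm(j+\frac12)$ with $j\ge|\nu|$. Its orthonormal eigenfunctions $S_\lambda$ have components proportional to $\sqrt{\sin\theta}\,d^j_{\nu,\pm1/2}(\theta)$.

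The parity $S(\theta)\mapsto\sigma_1S(\pi-\theta)$ commutes with $\mathcal L$ and $h$. The matrix $\sigma_3$ anticommutes with both parity and $\mathcal L$. A *sector* of fixed $\nu$ and parity therefore contains exactly one $\lambda$ for each $j$.

By the Clebsch–Gordan series, $\sin^2\theta=\frac23(1-P_2(\cos\theta))$ couples only harmonics with $|j-j'|\le2$. The diagonal element of $P_2$ is $[j(j+1)-3\nu^2]/[4j(j+1)]$. Thus
$$
\langle S_\lambda,\sin^2\theta\,S_\lambda\rangle=\frac12\Big(1+\frac{\nu^2}{j(j+1)}\Big). \tag{9}
$$
At $\epsilon=0$ the harmonics decouple into the RN systems
$$
\psi'=\mathcal A_\lambda\psi,\qquad 
\mathcal A_\lambda=\begin{pmatrix}iU&\lambda-imr\\ \lambda+imr&-iU\end{pmatrix}. \tag{10}
$$

### B. Boundary conditions

Define $\mu$ by $\omega=Z/r_++i\kappa\mu$. Then $U=i\mu/z+O(z)$, and $z^\mu\propto e^{-i(\omega-Z/r_+)r_*}$ to leading order at the horizon. A solution is *ingoing*, meaning analytic on the future horizon, if
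$$
\psi=z^\mu u,\qquad u\ \text{holomorphic near }0,\qquad u(-z)=-\sigma_3u(z). \tag{11}
$$

A solution is *outgoing* if it behaves as $e^{ikr}$ times a power of $r$, where $k^2=\omega^2-m^2$. As usual, we impose this as decay in a complex direction. We work near a frequency $\omega_0$ with $k_0\neq0$ and a chosen value of $\arg k_0$. This choice distinguishes QNMs from quasibound states, and everything below applies to both.

Set $\vartheta=\frac\pi2-\arg k_0$ and take $T>1$ with $r_0\cosh T>M$. Let $\mathcal C$ be the polygonal line through
$$
-\infty-i\vartheta,\quad -T-1-i\vartheta,\quad -T,\quad -1,\quad i,\quad 1,\quad T,\quad T+1+i\vartheta,\quad \infty+i\vartheta .
$$
It avoids the poles of $U$ and $W$, and $e^{ikr}$ decays at both ends. It passes around the horizon while remaining a graph over the real axis. Let $\Diamond$ be the closed square with vertices $\pm1,\pm i$. The set $\Sigma=\mathcal C\cup\Diamond$ is invariant under $z\to-z$.

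Let $\mathcal X_\lambda$ consist of the $C^1$ functions $u:\Sigma\to\mathbb C^2$ that are holomorphic inside $\Diamond$ and have the symmetry (11). Let $\mathcal Y_\lambda$ consist of the continuous functions that are holomorphic inside $\Diamond$ and obey $g(-z)=\sigma_3g(z)$. In both cases we require finite norm,
$$
\|u\|_{\mathcal X_\lambda}=\sup_\Sigma\big(|u'|+(|\lambda|+|r|)|u|\big),\qquad \|g\|_{\mathcal Y_\lambda}=\sup_\Sigma|g| .
$$
Let $\mathcal X$ and $\mathcal Y$ be the $\ell^1$ sums of these Banach spaces over the harmonics of a sector. A *mode* of (8) is a nonzero $u\in\mathcal X$ with
$$
\mathcal P(\omega,\epsilon)u\equiv u'+\frac\mu z\,u-\tfrac12\{h,\mathcal A\}u=0. \tag{12}
$$

At $\epsilon=0$, $\mathcal P$ is the direct sum of the operators $L_\lambda=\partial_z+\mu/z-\mathcal A_\lambda$. The pole of $L_\lambda$ cancels on $u_-$ and is harmless on the odd function $u_+$. By the maximum principle in $\Diamond$, the maps $L_\lambda:\mathcal X_\lambda\to\mathcal Y_\lambda$ are bounded uniformly in $\lambda$. The modes at $\epsilon=0$ are the usual ones. Their frequencies are the zeros of the Wronskians $D_\lambda(\omega)=\det(\psi^{\rm in},\psi^{\rm out})$ of (10).

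We call a zero $\omega_0$ of $D_\lambda$ **nondegenerate** if:

- it is simple;
- $k_0\ne0$ and $\mu\notin\frac12+\mathbb Z$;
- $D_{\lambda'}(\omega_0)\neq0$ whenever $|\lambda'|\ne|\lambda|$.

### C. An estimate uniform in the angular momentum

Fix $\omega=\omega_0$ with $k_0\ne0$ and $\mu\notin\frac12+\mathbb Z$. We show that for all sufficiently large $|\lambda|$,
$$
\|u\|_{\mathcal X_\lambda}\le C\,\|L_\lambda u\|_{\mathcal Y_\lambda}. \tag{13}
$$
All constants in this subsection are independent of $\lambda$ and locally uniform in $\omega_0$ and $Z$.

Parametrize $\mathcal C$ by $p=\operatorname{Re}z$ and put $\rho=r_0\sinh p$. On $\mathcal C$ we have $r=|\rho|e^{i\vartheta}+O(1)$ and $U=\omega_0\rho e^{i\vartheta}+O(1)$. Hence $\mathcal A_\lambda-\mu/z=\mathcal B+O(1)$, where
$$
\mathcal B=\lambda\sigma_1+e^{i\vartheta}\big(i\omega_0\rho\,\sigma_3+m|\rho|\sigma_2\big),\qquad 
\mathcal B^2=\chi^2,\qquad \chi=\sqrt{\lambda^2+|k_0|^2\rho^2}.
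$$
The positive function $\chi$ is comparable to $|\lambda|+|r|$ and satisfies $|d\chi/dp|\le C_1\chi$.

For either sign of $\lambda$, the traceless involution $\mathcal B/\chi$ is a fixed Lipschitz function of the angle $\arctan(\rho/|\lambda|)\in[-\frac\pi2,\frac\pi2]$. This angle has bounded $p$-derivative. So $\mathcal B$ is diagonalized by a matrix that is bounded together with its inverse and its derivative. In that basis $L_\lambda u=g$ reads
$$
\frac{dv_\pm}{dp}=\pm\chi\frac{dz}{dp}\,v_\pm+O(|v|+|g|),\qquad \operatorname{Re}\frac{dz}{dp}=1. \tag{14}
$$
On any interval where $\chi\ge2C_1$,
$$
\chi(p)\,e^{-|\int_{p'}^p\chi|}\le\chi(p')\,e^{-\frac12|\int_{p'}^p\chi|}.
$$
The integral of the right side over $p'$, on either side of $p$, is at most $2$.

For $|\lambda|\geq 2C_1$, integrate $v_+$ from $+\infty$ and $v_-$ from $-\infty$. This gives
$$
\sup_{\mathcal C}\chi|u|\le C\sup_{\mathcal C}(|u|+|g|).
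$$
For large $|\lambda|$ the term $|u|$ is absorbed on the left, and the equation then bounds $u'$. The boundary of $\Diamond$ lies in $\mathcal C\cup(-\mathcal C)$, so symmetry and the maximum principle extend both bounds to $\Sigma$. This proves (13). In particular, $D_\lambda(\omega_0)=0$ for only finitely many $\lambda$.

Now fix any $\lambda$ and $g\in\mathcal Y_\lambda$. We consider two families of solutions of $L_\lambda u=g$.

- At $z=0$ the Frobenius recursion has denominators $2\mu+2l+1$ and $2l+2$, with $l\ge0$. None vanishes, so the solutions satisfying (11) form an affine line, parametrized by $u_-(0)$.
- For $p\ge p_0$ with $p_0$ large, $\chi$ is large. The integral form of (14), with $v_-(p_0)$ prescribed, is then a contraction. The solutions bounded as $p\to\infty$ form a second affine line, and they have $\chi|u|$ and $|u'|$ bounded.

The solutions in $\mathcal X_\lambda$ are the common points of these two lines in the two-dimensional space of all solutions. If $D_\lambda(\omega_0)\ne0$, the lines are transversal and $L_\lambda$ is invertible. If $D_\lambda(\omega_0)=0$, they are parallel. In that case the kernel is one-dimensional and the range has codimension at most one.

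## IV. Quasinormal-mode spectrum

### A. Absence of Zeeman splitting

In the gauge model, (5) shows that every separated solution has the form
$$
R^{(a)}(r)=e^{-i\nu b/r}R^{(0)}(r), \tag{15}
$$
where $R^{(0)}$ is an RN solution of the same frequency. The prefactor is holomorphic and nonzero at $r_+$ and at infinity, so it preserves all boundary conditions. It has modulus one for real $r$, so it preserves fluxes. We conclude:

*In the gauge model, the QNM frequencies, quasibound frequencies and greybody factors equal those of RN for all $a,m,q,j,\nu$ and all $|Q|\le M$.*

In the metric model, $a$ enters (7) only through $\epsilon=b^2$. Moreover, the constant matrix $1\otimes\sigma_2$ commutes with $\alpha_1,\alpha_2,\beta$ and anticommutes with $\alpha_3$. It maps solutions with $\nu$ to solutions with $-\nu$ and respects the boundary conditions. Hence:

*In the metric model, the spectrum is exactly invariant under $a\to-a$ and, separately, under $\nu\to-\nu$.*

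Both statements contradict the splitting reported in [8,9]. Truncation of the radial equation cannot explain the difference. For $m=0$, Eq. (21) of [8] follows from the commutative equation by substituting $\partial_r\to\partial_r-i\nu b/r^2$ and discarding the term $-\nu^2b^2\Delta/r^4$. Once the factor (15) is extracted, it is the commutative equation with the extra potential $\nu^2b^2\Delta/r^4$. Its spectrum is therefore also even in $a\nu$.

The recurrence printed in [8] is not equivalent to that equation, as its first relation $A_0a_1+B_0a_0=0$ already shows. In Leaver's variable $X=(r-r_+)/(r-r_-)$,
$$
e^{-i\nu b/r}=e^{-i\nu b/r_+}\Big(1+i\nu b\,\frac{r_+-r_-}{r_+^2}X+\dots\Big).
$$
The $a$-dependent part of $B_0$ must thus be $-i\nu b(r_+-r_-)A_0/r_+^2$. The printed expression equals $-i\nu bA_0/r_+^2$. We cannot tell which coefficients were used in the numerical work. If the factor (15) is included in Leaver's ansatz, the massless gauge model gives exactly the three-term recurrence of [5].

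### B. The quadratic law

We turn to the metric model. The matrix of $\sin^2\theta$ is banded and has bounded entries, so it is bounded on $\mathcal X$ and $\mathcal Y$. The even function $W^2$ is bounded on $\Sigma$, and its double zero cancels the pole of $U$. Hence $W^{2l}\{\sin^{2l}\theta,\mathcal A\}:\mathcal X\to\mathcal Y$ has norm at most $C^l$ for $l\ge1$. Expanding $h$ shows that $\mathcal P$ is holomorphic in $(\omega,\epsilon)$ for small $|\epsilon|$.

Let $\omega_0$ be a nondegenerate zero of $D_\lambda$. Let $\psi=z^\mu u_0$ be its mode, normalized by $u_{0,-}(0)=1$. At $\omega=\omega_0$ define
$$
\ell(g)=\int_{\mathcal C}z^{2\mu}\det(u_0,g_\lambda)\,dz,\qquad w=(\partial_\omega L_\lambda)u_0,\qquad \mathcal N=\int_{\mathcal C}\psi_+\psi_-\frac{dz}{W},
$$
where $g_\lambda$ is the $\lambda$-component of $g\in\mathcal Y$. Since $\mathcal A_\lambda$ is traceless,
$$
z^{2\mu}\det(u_0,L_\lambda u)=\big(z^{2\mu}\det(u_0,u)\big)' .
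$$
So $\ell$ annihilates the range of $\mathcal P(\omega_0,0)$. Also $\partial_\omega\mathcal A_\lambda=i\sigma_3/W$, which gives $\ell(w)=2i\mathcal N$.

To see that $\mathcal N\ne0$, normalize $\psi^{\rm in}=\psi^{\rm out}=\psi$ at $\omega_0$. The functions $F^{\rm in,out}=\det(\psi,\partial_\omega\psi^{\rm in,out})$ are both primitives of $-2i\psi_+\psi_-/W$, and $F^{\rm out}-F^{\rm in}=\partial_\omega D_\lambda$. The function $F^{\rm out}$ vanishes at the right end of $\mathcal C$, while $F^{\rm in}$ is $z^{2\mu}$ times an odd function. Split $\mathcal C$ at $\pm1$ and use (11) on the left part. The result is
$$
\ell(w)=2i\mathcal N=(1+e^{2\pi i\mu})\,\partial_\omega D_\lambda(\omega_0)\neq0. \tag{16}
$$

We now use the standard bordering argument [16]. Consider the map
$$
\mathcal X\times\mathbb C\to\mathcal Y\times\mathbb C,\qquad (u,E)\mapsto\big(\mathcal P(\omega,\epsilon)u+Ew,\ u_{\lambda,-}(0)\big). \tag{17}
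$$
At $(\omega_0,0)$ it is invertible on the harmonic $\lambda$, by (16) and Section III C. It is invertible on every other harmonic by nondegeneracy, and (13) bounds these inverses uniformly. So (17) is invertible near $(\omega_0,0)$, with holomorphic inverse.

Let $(u,E)$ be the preimage of $(0,1)$. A mode exists exactly when $E(\omega,\epsilon)=0$, and it is then unique up to scale. At $(\omega_0,0)$ we have $(u,E)=(u_0,0)$ and $\partial_\epsilon\mathcal P=\frac14W^2\{\sin^2\theta,\mathcal A\}$. Differentiating $\mathcal Pu+Ew=0$ and applying $\ell$ gives
$$
\partial_\omega E=-1,\qquad 
\partial_\epsilon E=-\frac{\langle S_\lambda,\sin^2\theta\,S_\lambda\rangle}{4i\mathcal N}\int_{\mathcal C}W^2\det(\psi,\mathcal A_\lambda\psi)\,dz. \tag{18}
$$
The implicit function theorem, with (9) and $\epsilon=(aZ)^2/4$, yields the following result.

*Let $\omega_0$ be a nondegenerate RN frequency with angular eigenvalue $\lambda$. For small $a$, each sector containing $\lambda$ has exactly one frequency near $\omega_0$. It is holomorphic in $a^2$ and is given by (1), with*
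$$
K=\frac i4\,\frac{\displaystyle\int_{\mathcal C}W^2\,(\psi_+\psi_-'-\psi_-\psi_+')\,dz}{\displaystyle\int_{\mathcal C}\psi_+\psi_-\,\frac{dz}{W}}. \tag{19}
$$

Each order in $\epsilon$ involves finitely many harmonics, and these solve ordinary differential equations with holomorphic coefficients. The series is therefore independent of $T$.

The coefficient $K$ involves only the RN radial function, so it does not depend on $\nu$. When $K\neq0$, the leading shifts within a multiplet have fixed ratios. For $j=\frac32$, for example, the shifts of $|\nu|=\frac32$ and $|\nu|=\frac12$ are in the ratio $3:2$.

### C. Closed form at large $qQ$

It remains to show that $K$ need not vanish. Fix $M>|Q|>0$, $m$, $\lambda$ and an integer $n\ge0$, and let $Z\to+\infty$. Put
$$
N=n+\tfrac12,\qquad \Lambda^2=\lambda^2+m^2r_+^2,\qquad \eta=\frac{2i\Lambda^2}{Z},\qquad r=r_++\frac{ir_0\tau^2}{Z}.
$$
Then $z$ is an odd function of $\tau$, and real $\tau\to+\infty$ is a direction of decay for $e^{ikr}$ with $k\approx Z/r_+$. Write $\psi_+=x$ and $\psi_-=\sqrt{2i/Z}\,(\lambda+imr_+)\,y$. With a dot for $\partial_\tau$, Eq. (10) becomes
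$$
\dot x=-Vx+\eta g_-y,\qquad \dot y=Vy+g_+x, \tag{20}
$$
where
$$
V=\mathcal G\Big(\tau+\frac{\mu r}{\tau r_+}\Big),\qquad \mathcal G=\frac{2r_0r}{r_+(r-r_-)},\qquad g_\pm=\frac{\lambda\pm imr}{\lambda\pm imr_+}\sqrt{\frac{2r_0}{r-r_-}} .
$$
We restrict $\zeta=2(\mu+N)$ to $|\zeta|\le1$.

**The outgoing solution.** For real $\tau$ we have $\operatorname{Re}\mathcal G\ge2r_0/r_+$ and $|\mathcal G|\le1$. Hence $\operatorname{Re}V\ge c\tau$ and $|g_\pm|\le C\tau$ for $\tau\ge\tau_0$, with $c>0$, uniformly in $\zeta$ and in large $Z$. The ratio $v=y/x$ is found from
$$
v(\tau)=-\int_\tau^\infty e^{-2\int_\tau^sV}\big(g_+-\eta g_-v^2\big)(s)\,ds .
$$
For small $\eta$ this is a contraction on a fixed ball of bounded functions. The equation $\dot x/x=-V+\eta g_-v$ then gives the uniform bound $|x|+|y|\le Ce^{-c\tau^2/4}$.

Normalized at $\tau_0$, this solution is holomorphic in $\mu$. As $Z\to\infty$ it converges to
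$$
x_0=\tau^{-\mu}e^{-\tau^2/2},\qquad y_0=-\tfrac12\,\tau^{\mu}e^{\tau^2/2}\,\Gamma\big(\tfrac12-\mu,\tau^2\big), \tag{21}
$$
where $\Gamma(\cdot,\cdot)$ is the upper incomplete gamma function.

**The frequency.** Normalize the ingoing solution by $y=\tau^\mu(1+\dots)$. To leading order in $1/Z$ its components are
$$
y=\tau^\mu e^{\tau^2/2},\qquad x=\eta\,e^{-\tau^2/2}\sum_{l\ge0}\frac{\tau^{\mu+2l+1}}{l!\,(2\mu+2l+1)} .
$$
The only Frobenius denominator that can vanish is $2\mu+2n+1=\zeta$. Thus $\zeta$ times the ingoing solution is holomorphic in $(\zeta,1/Z)$. Its Wronskian $\tilde D(\zeta)$ with the outgoing solution tends uniformly to $-\zeta$. By Hurwitz's theorem, $\tilde D$ has exactly one zero in the disc. This zero is simple and tends to $0$.

At $\zeta=0$ the rescaled ingoing solution equals $\eta\,(1/n!+O(1/Z))$ times the Frobenius solution with $x=\tau^N+\dots$ and $y=O(\tau^{N+1})$. The limiting Wronskian of the latter with (21), evaluated as $\tau\to0$, is $-n!/2$. Hence $\tilde D(0)=-\frac\eta2(1+o(1))$, and the zero lies at $\zeta=-\frac\eta2(1+o(1))\ne0$. In terms of the frequency,
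$$
\omega_0=\frac{Z}{r_+}-i\kappa N+\frac{\kappa\Lambda^2}{2Z}+o(Z^{-1}). \tag{22}
$$
For $m=0$ this agrees with Eq. (4.1) of [5].

**The coefficient $K$.** Deform $\mathcal C$ to the real $\tau$-axis, indented above $0$ by the unit semicircle. All integrals below run along this contour. By (11), the Gaussian bound and the convergence to (21) hold on all of it, so dominated convergence applies.

At $\mu=-N$ the limits are
$$
x_0^2=\tau^{2n+1}e^{-\tau^2},\qquad x_0y_0=-\tfrac12\Gamma(n+1,\tau^2),\qquad y_0^2=\tfrac14\,\tau^{-2n-1}e^{\tau^2}\,\Gamma(n+1,\tau^2)^2 .
$$
The integral of a decaying odd function whose only pole is at $0$ is $-i\pi$ times its residue. Define
$$
I_l=\int\tau^{2l}x^2d\tau,\qquad J_l=\int\tau^{2l}y^2d\tau,\qquad C_l=\int\tau^{2l-1}xy\,d\tau .
$$
Since $\Gamma(n+1,\tau^2)=n!+O(\tau^{2n+2})$, we obtain
$$
C_0\to\frac{i\pi\,n!}{2},\qquad J_0\to-\frac{i\pi\,n!}{4}. \tag{23}
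$$

The numerator of (19) vanishes at leading order, so we need its next term. Let $R$ stand for any even function that is polynomially bounded on the contour, uniformly in $Z$, and tends to a polynomial. Then
$$
V=\tau+\frac\mu\tau+\frac{\tau R}{Z},\qquad g_\pm=1+\frac RZ,\qquad W^2=\frac{2i\kappa^2\tau^2}{Z}\Big(1+\frac RZ\Big),\qquad \frac{dz}{W}=\frac{d\tau}{\kappa\tau}\Big(1+\frac RZ\Big).
$$
The limits of $Rx^2$ and $\tau Rxy$ are odd and entire. Therefore
$$
\int Rx^2d\tau=o(1),\qquad \int\tau Rxy\,d\tau=o(1),\qquad \int Ry^2d\tau=O(1). \tag{24}
$$

The derivatives of $\tau^{2l+1}x^2$, $\tau^{2l+1}y^2$ and $\tau^{2l}xy$ integrate to zero. Using (20) and (24), we find
$$
\begin{aligned}
I_{l+1}&=(l+\tfrac12-\mu)I_l+o(\eta),\\
J_{l+1}&=-(l+\tfrac12+\mu)J_l+o(1),\\
-2l\,C_l&=I_l+\eta J_l+o(\eta).
\end{aligned}
$$
The last relation at $l=0$ gives $I_0=-\eta J_0+o(\eta)$. Since $\mu\to-N$, we then have, up to $o(\eta)$,
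$$
\begin{aligned}
I_1&=-(N+\tfrac12)\,\eta J_0, & I_2&=-(N+\tfrac12)(N+\tfrac32)\,\eta J_0,\\
\eta J_1&=(N-\tfrac12)\,\eta J_0, & \eta J_2&=(N-\tfrac12)(N-\tfrac32)\,\eta J_0,\\
C_1&=\tfrac12\,\eta J_0, & C_2&=N\eta J_0 .
\end{aligned}
$$
By (20), $x\dot y-y\dot x=g_+x^2-\eta g_-y^2+2Vxy$. Applying (24) once more,
$$
\frac{Z}{2i\kappa^2}\int W^2(x\dot y-y\dot x)\,d\tau=I_1-\eta J_1+2\mu C_1+2C_2+o(\eta)=-N\eta J_0+o(\eta).
$$
In the same normalization the denominator of (19) is $C_0/\kappa+o(1)$, and $J_0/C_0\to-\frac12$ by (23). Hence
$$
K=\frac i4\cdot\frac{2i\kappa^3}{Z}\cdot\frac{N\eta}{2}\,(1+o(1))=-\frac{i\kappa^3N\Lambda^2}{2Z^2}\,(1+o(1)),
$$
which is (2).

**Nondegeneracy.** For $Z$ above some $Z_0$, the frequency (22) is simple and analytic in $Z$, with $k_0\neq0$, $\mu\notin\frac12+\mathbb Z$ and $K\ne0$. Let $|\lambda'|\ne|\lambda|$. The analytic function $Z\mapsto D_{\lambda'}(\omega_0(Z))$ is nonzero for large $Z$, because the only zero of $D_{\lambda'}$ in the disc is (22) with a different $\Lambda$. So this function has isolated zeros. By (13), only finitely many $\lambda'$ can contribute on a compact $Z$-interval. The degenerate values of $Z$ therefore form a discrete subset of $(Z_0,\infty)$.

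Combining this with Section IV B gives the final result.

*Fix $M>|Q|>0$, $m$, $\lambda=\pm(j+\frac12)$ and $n$. For all large $qQ$ outside a discrete set, and all sufficiently small $a\ne0$, the $2j+1$ modes with RN frequency (22) form exactly $j+\frac12$ distinct doublets $\{\nu,-\nu\}$ in the metric model. Their frequencies are*
$$
\omega=\omega_0-\frac{i\,a^2\kappa^3}{16}\Big(n+\frac12\Big)\Big[\Big(j+\frac12\Big)^2+m^2r_+^2\Big]\Big(1+\frac{\nu^2}{j(j+1)}\Big)\big(1+o(1)\big)+O(a^4). \tag{25}
$$

Here $O(a^4)$ is taken at fixed $qQ$. The $o(1)$ refers to $qQ\to\infty$ and is independent of $a$ and $\nu$.

In this regime the deformation increases the damping, most strongly for $|\nu|=j$. For the massless fundamental mode with $j=\frac32$, the limiting shifts are $-\frac{2i}{15}a^2\kappa^3$ for $|\nu|=\frac12$ and $-\frac i5a^2\kappa^3$ for $|\nu|=\frac32$.

## V. Final remarks

The $r$–$\varphi$ component of the modified RN metric produces no Zeeman effect. At first order it is a radius-dependent rotation, and by (6) that rotation is the Seiberg–Witten map itself. This also settles, within the gauge theory, the questions about massive fermions and greybody factors raised in [8]. The term linear in $a$ in the scalar equation of [6] is generated by the same replacement (5), so it too can be removed.

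The metric (3), taken as exact, does have a fine structure. It is quadratic in $a$ and even in $\nu$, like a quadratic Stark effect, and a $j=\frac12$ level never splits. Since (3) reproduces the gauge theory only to first order, Eqs. (1) and (25) are properties of that geometry and are not predictions of the gauge theory.

The statements of Section IV A hold at finite $a$ and include extremal black holes. The expansion (1) is proved for nondegenerate frequencies of subextremal black holes. We have not evaluated (19) numerically at moderate $qQ$. Our arguments do not apply to twists containing a vector field that is not Killing, for which a linear splitting remains possible.
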